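\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}{Definition}
\newtheorem{exa}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\rx}{\mathsf x}
\newcommand{\rt}{\mathsf t}
\newcommand{\rz}{\mathsf z}
\newcommand{\rw}{\mathsf w}
\newcommand{\ra}{\mathsf a}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Hau}{\mathscr H}
\newcommand{\pac}{p_{\mathrm{ac}}}

\begin{document}
\title{Lossless Linear Analog Compression\\ with a One-Parameter Family of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random vector $\rx\in\R^m$ is known to be recoverable with zero error probability from $A\rx$, for Lebesgue almost all $A\in\R^{n\times m}$, if $n$ exceeds the dimension of $\rx$ or, more generally, if almost all of the vectors $A\rx$ have singular distributions. We show that the $nm$ generic entries of $A$ can be replaced by \emph{one} generic real number. Let the rows of $A(t)$ be $\gamma(t),\gamma'(t),\dots,\gamma^{(n-1)}(t)$, where $\gamma$ is a fixed smooth curve whose derivatives span $\R^m$ at every point, such as the moment curve. For $\rx$ of arbitrary distribution and almost all $t$, there is a decoder that makes no error on the singular part of the distribution of $A(t)\rx$. In particular, recovery is error-free if $\rx$ lies in a set of $n$-dimensional Hausdorff measure zero, although the probabilistic null-space property fails for these matrices. The statements for almost all $A$ follow by Fubini's theorem. The result extends to nonlinear measurements and to infinite-dimensional sources, and it is complemented by a strong converse for rectifiable random vectors.
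\end{abstract}

\section{Introduction}

Analog compression, as formulated by Wu and Verd\'u \cite{WV}, is a probabilistic counterpart of compressed sensing. A random vector $\rx\in\R^m$ is to be reconstructed from $n\le m$ linear measurements $A\rx$ by a decoder, that is, a Borel map $g\colon\R^n\to\R^m$. The basic achievability statement is the following.

\smallskip
\noindent\emph{Property P1:} Lebesgue almost all (a.a.) $A\in\R^{n\times m}$ admit a decoder $g$ with $\Prob[g(A\rx)\ne\rx]=0$.
\smallskip

Alberti, B\"olcskei, De Lellis, Koliander, and Riegler \cite[Thm.~1]{ABDKR}, \cite{ABDKR2} proved P1 when $\rx$ lies almost surely (a.s.) in a set $\mathcal U$ of lower modified Minkowski dimension $\underline{\dim}_{\mathrm{MB}}(\mathcal U)<n$. Bara\'nski, Gutman, and \'Spiewak weakened this hypothesis to $\Hau^n(\mathcal U)=0$ \cite[Thm.~3.1]{BGS}, and showed that P1 fails for distributions of Hausdorff dimension greater than $n$ \cite{BGS2}. The strongest result we know of is due to Tasso \cite[Thm.~1.2, Cor.~1.3]{Tasso}: P1 holds if the distribution of $A\rx$ is singular for a.a.\ $A$, and this is also necessary unless $\rx$ has an absolutely continuous component on an affine $n$-plane.

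The hypothesis on $\rx$ is thus essentially settled. The quantifier on $A$ is another matter, since P1 gives no information on a structured family of matrices that has measure zero. The usual way to treat such families is transversality (see, e.g., \cite{HJJL}), which requires at least $n$ free parameters. For certain one-parameter families, Gan, Guo, and Wang \cite{GGW} proved that a.a.\ members preserve the Hausdorff dimension of a given Borel set of dimension at most $n$. A map can, however, preserve dimension without being a.s.\ one-to-one.

\emph{Contributions.} We show that one parameter suffices, for all $m$ and $n$. For a smooth curve $\gamma\colon I\to\R^m$ on an open interval $I$, let
\begin{equation}\label{eq:A}
A_\gamma(t)=\big(\gamma(t)\ \ \gamma'(t)\ \ \cdots\ \ \gamma^{(n-1)}(t)\big)^{\mathsf T}\in\R^{n\times m}.
\end{equation}
These are families of the kind studied in \cite{GGW}. We consider

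\smallskip
\noindent\emph{Property P1($\gamma$):} For a.a.\ $t\in I$, some decoder $g$ satisfies $\Prob[g(A_\gamma(t)\rx)\ne\rx]=0$.
\smallskip

Our main result, Theorem~\ref{thm:main}, applies to every $\rx$ and every curve whose derivatives span $\R^m$ at each point. It says that, for a.a.\ $t$, decoding errors can be confined to the absolutely continuous part of the distribution of $A_\gamma(t)\rx$. Hence P1($\gamma$) holds if these distributions are singular, and in particular under the hypotheses of \cite{ABDKR} and \cite{BGS}. To our knowledge, this is new for $n\ge2$ even under the hypothesis of \cite{ABDKR}. Averaging over curves recovers all three sufficient conditions for P1 listed above. Some continuous parameter is needed when $n<m$: a countable family of matrices is defeated by a discrete source with atoms at $0$ and at a non-zero vector of each kernel.

The proof treats the joint distribution of parameter and measurements as a solution of a system of transport equations on a jet space. Its analytic ingredient is the structure theorem of De Philippis and Rindler \cite{DR}, in the form for Carnot groups that goes back to De Philippis, Marchese, Merlo, Pinamonti, and Rindler \cite{DMMPR}.

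We also give two converse statements. For $s$-rectifiable $\rx$ and $n<s$, every decoder fails with probability one, for a.a.\ $t$. For sources without an $n$-rectifiable component, our bound and a theorem of Tasso together determine the minimal error probability for a.a.\ $A$. We do not prove a converse for arbitrary sources along a fixed curve.

\emph{Notation.} Random quantities are set in sans-serif type, and $\mu$ is the distribution of $\rx$. We write $\Leb$ for Lebesgue measure and $\Hau^s$ for $s$-dimensional Hausdorff measure. Unless another measure is named, ``null'', ``singular'', and ``absolutely continuous'' refer to $\Leb$. Smooth means $C^\infty$. The total mass of the absolutely continuous part of the distribution of $A\rx$ is denoted by $\pac(A)$. As in \cite{ABDKR}, $\rx$ is $s$-rectifiable if $\mu\ll\Hau^s$ and $\rx$ lies a.s.\ in a countable union of Lipschitz images of bounded Borel subsets of $\R^s$. In statements about matrices, $1\le n\le m$.

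\section{Achievability}

We first specify the curves and the notion of recovery.

\begin{dfn}(Admissible curve)
A smooth curve $\gamma\colon I\to\R^m$ is admissible if the vectors $\gamma^{(k)}(t)$, $k\ge0$, span $\R^m$ for every $t\in I$.
\end{dfn}

Every real analytic curve that is not contained in a proper linear subspace is admissible. An example is the moment curve $\gamma(t)=(1,t,\dots,t^{m-1})^{\mathsf T}$.

\begin{dfn}(Exactness on the singular part)
Let $\rx$ take values in a standard Borel space $\mathcal X$. A Borel map $E\colon\mathcal X\to\R^n$ is exact on the singular part (for $\rx$) if there is a Borel map $g\colon\R^n\to\mathcal X$ such that
\begin{equation}\label{eq:exact}
\Prob\big[g(E(\rx))\ne\rx,\ E(\rx)\in\mathcal N\big]=0
\quad\text{for all Borel null sets }\mathcal N\subseteq\R^n.
\end{equation}
\end{dfn}

\begin{thm}\label{thm:main}
Let $\rx\in\R^m$ have arbitrary distribution and let $\gamma$ be admissible. For a.a.\ $t\in I$, the matrix $A_\gamma(t)$ is exact on the singular part. In particular, for a.a.\ $t$ there is a decoder $g$ with
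\[
\Prob[g(A_\gamma(t)\rx)\ne\rx]\le\pac(A_\gamma(t)).
\]
\end{thm}

The second assertion follows from the first by letting $\mathcal N$ carry the singular part. The achievability result of \cite{ABDKR} rests on the probabilistic null-space property \cite[Prop.~1]{ABDKR}, by which a set of dimension less than $n$ has no non-zero point in the kernel of a generic matrix. This property is not available for \eqref{eq:A}.

\begin{exa}
Let $2\le n<m$, let $\gamma$ be the moment curve, and identify $\R^m$ with the polynomials of degree less than $m$. Then $A_\gamma(t)$ lists the derivatives of orders $0,\dots,n-1$ at $t$. The polynomials $(\,\cdot-t)^n$, $t\in\R$, form a smooth curve, of dimension $1<n$. This curve contains a non-zero element of $\ker A_\gamma(t)$ for \emph{every} $t$.
\end{exa}

Our argument uses neither linearity nor finite dimension, and it allows the measurements to be spread over several nodes. Theorem~\ref{thm:main} is the case $q=1$, $F(x,t)=\gamma(t)^{\mathsf T}x$ of the next statement, which is proved in Section~\ref{sec:proof}. We write $F^{(k)}=\partial_t^kF$.

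\begin{thm}\label{thm:general}
Let $\rx$ take values in a standard Borel space $\mathcal X$. Let $F\colon\mathcal X\times I\to\R$ be Borel in $x$ and smooth in $t$, and suppose that
\begin{equation}\label{eq:sep}
x\mapsto\big(F^{(k)}(x,t)\big)_{k\ge0}\quad\text{is one-to-one for every }t\in I.
\end{equation}
Fix positive integers $n_1,\dots,n_q$ with sum $n$. Then, for a.a.\ $t=(t_1,\dots,t_q)\in I^q$, the map
\[
E_t(x)=\big(F^{(j)}(x,t_i)\big)_{1\le i\le q,\ 0\le j<n_i}\in\R^n
\]
is exact on the singular part.
\end{thm}

The idea, for $q=1$, is as follows. If the measurements do not determine $\rx$, there is a first derivative $F^{(k)}$ that they do not determine. The curves $t\mapsto(t,F,\dots,F^{(k-1)})$ then pass through a typical point in more than one direction. These directions span a plane field whose iterated Lie brackets fill $\R^{k+1}$, and this forces absolute continuity. The formal statement requires the standard group structure of jet spaces \cite{Warhurst}.

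\begin{dfn}(Jet group)\label{dfn:jet}
For $k\ge1$, let $\mathbb J_k=\R\times\R^k$ have coordinates $(t,u_0,\dots,u_{k-1})$ and the product
\[
(t,u)(t',u')=(t+t',\,e^{t'S}u+u'),\qquad Su=(u_1,\dots,u_{k-1},0).
\]
Its dilations $\delta_r(t,u)=(rt,r^ku_0,r^{k-1}u_1,\dots,ru_{k-1})$, $r>0$, are automorphisms. Its horizontal vector fields are
\[
X=\partial_t+\sum_{j=0}^{k-2}u_{j+1}\partial_{u_j},\qquad Y=\partial_{u_{k-1}}.
\]
A jet group is a product $\G=\mathbb J_{k_1}\times\dots\times\mathbb J_{k_q}$, with $\delta_r$ acting on all factors. We list the horizontal fields $X_1,Y_1,\dots,X_q,Y_q$ of the factors as $Z_1,\dots,Z_p$, where $p=2q$.
\end{dfn}

\begin{prp}\label{prp:pde}
Let $\nu$ be a finite Borel measure on a jet group $\G$ and let $M\in L^1(\nu;\R^{p\times p})$. Suppose that, for some $C<\infty$,
\begin{equation}\label{eq:div}
\Big|\int\sum_{j=1}^pM_{ij}\,Z_j\varphi\,d\nu\Big|\le C\|\varphi\|_\infty
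\quad\text{for all }\varphi\in C_c^\infty(\G),\ 1\le i\le p.
\end{equation}
Then the restriction of $\nu$ to $\{\det M\ne0\}$ is absolutely continuous.
\end{prp}

We claim no novelty for Proposition~\ref{prp:pde}. The Euclidean case is in \cite{DR}, and the extension to Carnot groups is, in the language of currents, a main step of \cite{DMMPR}. Section~\ref{sec:pde} contains a complete proof of the version stated here.

We now specialize Theorem~\ref{thm:main} to sources of small dimension.

\begin{cor}\label{cor:dim}
If $\Prob[\rx\in\mathcal U]=1$ for a set $\mathcal U$ with $\Hau^n(\mathcal U)=0$, then P1($\gamma$) holds for every admissible $\gamma$. This applies if $\underline{\dim}_{\mathrm{MB}}(\mathcal U)<n$, and also if $\rx$ is $s$-rectifiable with $s<n$.
\end{cor}

\begin{proof}
Linear maps are Lipschitz, so $A\mathcal U$ is null and $\pac(A)=0$ for every $A$. For the last sentence, recall that Hausdorff dimension is at most $\underline{\dim}_{\mathrm{MB}}$, and that it is at most $s$ for a countable union of Lipschitz images of subsets of $\R^s$.
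\end{proof}

Theorem~\ref{thm:main} also implies the corresponding statement for unstructured matrices. The next corollary contains \cite[Thm.~1]{ABDKR}, the linear case of \cite[Thm.~3.1]{BGS}, and \cite[Thm.~1.2]{Tasso}, all of which concern the case $\pac(A)=0$.

\begin{cor}\label{cor:all}
For $\rx\in\R^m$ of arbitrary distribution, a.a.\ $A\in\R^{n\times m}$ are exact on the singular part.
\end{cor}

\begin{proof}
We first check that the set $\mathcal E$ of matrices without this property is Borel. Fix a Borel isomorphism $\iota\colon\R^m\to[0,1]$, and let $D_k(y)$ be the half-open dyadic cube of side $2^{-k}$ containing $y\in\R^n$. With $0/0=0$, put
\begin{align*}
b(A,y)&=\limsup_{k\to\infty}\frac{\E[\iota(\rx)\mathbf 1\{A\rx\in D_k(y)\}]}{\Prob[A\rx\in D_k(y)]},\\
\mathcal S&=\Big\{(A,y):\limsup_{k\to\infty}2^{nk}\Prob[A\rx\in D_k(y)]=\infty\Big\}.
\end{align*}
Both are Borel. For each $A$, martingale convergence shows that $b(A,A\rx)=\E[\iota(\rx)\mid A\rx]$ a.s., and that the section $\mathcal S_A$ is a null set carrying the singular part of the distribution of $A\rx$. Hence $A\notin\mathcal E$ if and only if $\Prob[b(A,A\rx)\ne\iota(\rx),\,A\rx\in\mathcal S_A]=0$, which is a Borel condition.

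Let $\gamma$ be the moment curve. For each invertible $B\in\R^{m\times m}$, the curve $B^{\mathsf T}\gamma$ is admissible, so $A_\gamma(t)B\notin\mathcal E$ for a.a.\ $t$. By Fubini's theorem, there is a $t$ such that $A_\gamma(t)B\notin\mathcal E$ for a.a.\ $B$. As $A_\gamma(t)$ has rank $n$, the linear map $B\mapsto A_\gamma(t)B$ is onto $\R^{n\times m}$. Therefore $\mathcal E$ is null.
\end{proof}

\section{Converse}

A specially chosen matrix can compress certain $s$-rectifiable random vectors into fewer than $s$ measurements, as was shown in \cite{ABDKR}. Along an admissible curve such matrices are exceptional, with no analyticity assumption on the source. The reason is the following classical property of Wronskians.

\begin{lem}\label{lem:wr}
Let $\gamma$ be admissible and let $T\subseteq\R^m$ be an $n$-dimensional subspace. Then $A_\gamma(t)$ is one-to-one on $T$ for all but countably many $t$.
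\end{lem}

\begin{proof}
Fix $t_0\in I$ and write $h=t-t_0$. For $v\ne0$, the function $\gamma^{\mathsf T}v$ vanishes to finite order at $t_0$. So $T$ has a basis for which the corresponding functions are $f_i(t)=h^{d_i}(1+O(h))$ with $d_1<\dots<d_n$. By Taylor's theorem,
\[
h^jf_i^{(j)}(t)=h^{d_i}\big(d_i(d_i-1)\cdots(d_i-j+1)+O(h)\big).
\]
The determinant of $(f_i^{(j)}(t))_{1\le i\le n,\,0\le j<n}$ is therefore a power of $h$ times $\prod_{i<l}(d_l-d_i)+O(h)$. It has no zero in a punctured neighborhood of $t_0$.
\end{proof}

\begin{thm}\label{thm:conv}
Let $\rx$ be $s$-rectifiable, let $n<s$, and let $\gamma$ be admissible. For a.a.\ $t$, every decoder $g$ satisfies $\Prob[g(A_\gamma(t)\rx)\ne\rx]=1$.
\end{thm}

\begin{proof}
The measure $\mu$ is carried by countably many $s$-dimensional $C^1$ submanifolds \cite[3.2.29]{Federer}. Let $\mathcal M$ be one of them, and let $J_t(x)$ be the $n$-dimensional Jacobian of $A_\gamma(t)$ on the tangent space $T_x\mathcal M$. By Lemma~\ref{lem:wr} and Fubini's theorem, for a.a.\ $t$ we have $J_t>0$ at $\Hau^s$-a.a.\ points of $\mathcal M$. Fix such a $t$ and a decoder $g$, and let $\mathcal D=\{x\in\mathcal M:g(A_\gamma(t)x)=x\}$. Each fiber of $A_\gamma(t)$ contains at most one point of $\mathcal D$. The coarea formula \cite[3.2.22]{Federer} gives
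\[
\int_{\mathcal D}J_t\,d\Hau^s=\int_{\R^n}\Hau^{s-n}\big(\{x\in\mathcal D:A_\gamma(t)x=y\}\big)\,dy=0.
\]
Thus $\Hau^s(\mathcal D)=0$, and so $\mu(\mathcal D)=0$.
\end{proof}

For unstructured matrices, the error bound $\pac(A)$ is exact once rectifiable components are excluded. The lower bound comes from the following result of Tasso \cite[Thm.~1.4]{Tasso}, which is used nowhere else in this paper. Let $n<m$. For each $n$-dimensional subspace $V$, let $\mu_V\ll\mu$ be a finite Borel measure whose image under the orthogonal projection $\pi_V$ is absolutely continuous on $V$. Then, for a.a.\ $V$, the restriction of $\mu_V$ to the graph of any Borel map $V\to V^\perp$ is $n$-rectifiable.

\begin{cor}
Let $n<m$, and suppose that there is no Borel set $\mathcal D$ with $\mu(\mathcal D)>0$ such that $\rx$ conditioned on $\rx\in\mathcal D$ is $n$-rectifiable. Then
\[
\min_g\Prob[g(A\rx)\ne\rx]=\pac(A)\quad\text{for a.a. }A\in\R^{n\times m}.
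\]
\end{cor}

\begin{proof}
Corollary~\ref{cor:all} gives a decoder with error probability at most $\pac(A)$. Conversely, let $\mathcal N_V\subseteq V$ be a Borel null set carrying the singular part of the distribution of $\pi_V\rx$, and let $\mu_V$ be the restriction of $\mu$ to $\{x:\pi_Vx\notin\mathcal N_V\}$. Almost all $A$ have rank $n$ and a row space $V$ to which Tasso's result applies. For such $A$, the mass of $\mu_V$ is $\pac(A)$. The points recovered by a decoder $g$ lie on the graph of $v\mapsto\pi_{V^\perp}g(Av)$. The restriction of $\mu_V$ to this graph is $n$-rectifiable, so it vanishes by hypothesis.
\end{proof}

\section{Examples}

\begin{exa}
Let $\rx$ have a uniformly random support of size $s$, where $1\le s<m$, with independent standard Gaussian entries on it. Let $\gamma$ be admissible. By Corollary~\ref{cor:dim} and Theorem~\ref{thm:conv}, P1($\gamma$) holds for $n>s$ and fails for $n<s$. For $n=s$ and a.a.\ $t$, all $s\times s$ minors of $A_\gamma(t)$ are non-zero by Lemma~\ref{lem:wr}. The conditional distributions of $A_\gamma(t)\rx$ given the different supports are then mutually absolutely continuous, so the support cannot be decoded without error. Hence P1($\gamma$) holds exactly when $n\ge s+1$, and the strict inequalities in Corollary~\ref{cor:dim} cannot be relaxed.
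\end{exa}

\begin{exa}
Let $\rx_1,\rx_2,\dots$ be any random process with values in the middle-third Cantor set $\mathcal C$, and put $n_m=\lfloor m\log2/\log3\rfloor+1$. Then $\Hau^{n_m}(\mathcal C^m)=0$. By Corollary~\ref{cor:dim}, a.a.\ real numbers $t$ have the following property for all block lengths $m$ at once. The derivatives of orders $0,\dots,n_m-1$ of the polynomial $\sum_{i=1}^m\rx_i\xi^{i-1}$ at $\xi=t$ determine $(\rx_1,\dots,\rx_m)$ with probability one.
\end{exa}

\begin{exa}
Let $\mathcal X$ be the Hilbert space of real signals in $L^2(\R)$ that are band-limited to a fixed bounded interval, and let $F(x,t)=x(t)$. These signals are real analytic, so \eqref{eq:sep} holds. Apply Theorem~\ref{thm:general} with $q=n$. For a.a.\ sampling times $t_1,\dots,t_n$, if $(\rx(t_1),\dots,\rx(t_n))$ has a singular distribution, then these samples determine the whole signal a.s. With $q=1$, the same holds for $(\rx(t),\dots,\rx^{(n-1)}(t))$ at a.a.\ single times $t$. Both distributions are singular whenever $\rx$ lies a.s.\ in an $\Hau^n$-null subset of $\mathcal X$, because the measurements are bounded linear maps.
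\end{exa}

The last example shows that the structure \eqref{eq:A} matters. An analytic one-parameter family can satisfy the conclusion of Lemma~\ref{lem:wr} and still violate that of Corollary~\ref{cor:dim} at every parameter.

\begin{exa}
Identify $\R^4$ with $\mathbb C^2$ and $\R^2$ with $\mathbb C$. Put $c=1+\mathrm i$ and $A(t)(x_1,x_2)=e^{ct}x_1+x_2$.

Consider a real $2$-plane $T=\{(P_1a,P_2a):a\in\R^2\}$. The real determinant of $e^{ct}P_1+P_2$ has the form $e^{2t}\det P_1+e^t(\alpha\cos t+\beta\sin t)+\det P_2$. If it vanished identically, then $\det P_1=\det P_2=0$, so the ranges of $P_1,P_2$ would lie in fixed lines $\ell_1,\ell_2$. A non-zero kernel vector in $T$ would then force $e^{ct}\ell_1=\ell_2$ for all $t$, which is impossible. So $A(t)$ is one-to-one on $T$ for all but countably many $t$.

Now let $\mathsf u$ be standard Gaussian, and let $\rx$ be $(e^{c\mathsf u},0)$ or $(0,e^{c\mathsf u})$ according to an independent fair coin. This vector is $1$-rectifiable, and $n=2$. The measurement is $e^{c(\mathsf u+t)}$ or $e^{c\mathsf u}$, and these two distributions are mutually absolutely continuous. Error-free decoding is therefore impossible for every $t$.
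\end{exa}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

\emph{Step 1: Reductions.} Each $F^{(k)}$ is Borel in $x$ and continuous in $t$, hence jointly Borel. Fix a probability density $\chi\in C_c^\infty(I^q)$. Countably many sets $\{\chi>0\}$ cover $I^q$, so it suffices to treat a.a.\ $t$ with $\chi(t)>0$.

Choose a compact interval $I_0\subset I$ with $\operatorname{supp}\chi\subseteq I_0^q$, and let $R_k(x)=\max_{t\in I_0}|F^{(k)}(x,t)|$. Pick $c_k>0$ with $\mu(R_k>c_k)\le2^{-k}$. By the Borel--Cantelli lemma, $R=\sup_kR_k/c_k$ is finite $\mu$-a.e. Condition \eqref{eq:exact} depends only on the null sets of $\mu$. We may therefore replace $\mu$ by the normalization of $(1+R)^{-2}\mu$ and assume that
\begin{equation}\label{eq:mom}
\E[R_k(\rx)^2]<\infty\quad\text{for all }k\ge0.
\end{equation}

\emph{Step 2: The decoder.} Let $\rt$ have density $\chi$ and be independent of $\rx$. Put $\rz=(\rt,E_\rt(\rx))$, and let $(\mu_z)$ be a regular conditional distribution of $\rx$ given $\rz$. For $z=(t,y)\in I^q\times\R^n$, define
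\[
\kappa_i(z)=\inf\big\{k\ge0:F^{(k)}(\cdot,t_i)\text{ is not $\mu_z$-a.s.\ constant}\big\},
\]
with $\inf\emptyset=\infty$. This is a Borel function, since non-constancy means that $\arctan F^{(k)}(\cdot,t_i)$ has positive variance under $\mu_z$. We have $\kappa_i(\rz)\ge n_i$ a.s., because the lower derivatives are coordinates of $\rz$.

Let $\mathcal B$ be the set of $z$ at which all of $\kappa_1,\dots,\kappa_q$ are finite. If $z\notin\mathcal B$, then at some node all derivatives are $\mu_z$-a.s.\ constant. By \eqref{eq:sep}, $\mu_z$ is then a Dirac mass at a point $g(z)$. Extend $g$ by a constant on $\mathcal B$. The map $g$ is Borel, and
\begin{equation}\label{eq:dec}
\Prob[g(\rz)\ne\rx,\ \rz\notin\mathcal B]=0.
\end{equation}
In Steps 3 and 4 we show that
\begin{equation}\label{eq:claim}
\Prob[\rz\in\mathcal B\cap\mathcal N]=0\quad\text{for all Borel null sets }\mathcal N\subseteq\R^{q+n}.
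\end{equation}
By countable additivity, we may fix integers $k_i\ge n_i$ and prove \eqref{eq:claim} with $\mathcal B$ replaced by $\mathcal B'=\{z:\kappa_i(z)=k_i\text{ for all }i\}$.

\emph{Step 3: Transport equations.} Let $\G=\mathbb J_{k_1}\times\dots\times\mathbb J_{k_q}$ and
\[
\Phi(t,x)=\big(t_i,F(x,t_i),\dots,F^{(k_i-1)}(x,t_i)\big)_{1\le i\le q}\in\G,
\qquad a_i(t,x)=F^{(k_i)}(x,t_i).
\]
Put $\rw=\Phi(\rt,\rx)$ and $\ra_i=a_i(\rt,\rx)$, and let $\nu$ be the distribution of $\rw$. For $\varphi\in C_c^\infty(\G)$, the chain rule gives
\[
\partial_{t_i}(\varphi\circ\Phi)=(X_i\varphi)\circ\Phi+a_i\,(Y_i\varphi)\circ\Phi.
\]
Multiply by $\chi a_i^\ell$, where $\ell\in\{0,1\}$, and integrate by parts in $t_i$. This yields
\begin{equation}\label{eq:parts}
\E\big[\ra_i^\ell\,X_i\varphi(\rw)+\ra_i^{\ell+1}\,Y_i\varphi(\rw)\big]
=-\iint\partial_{t_i}(\chi a_i^\ell)\,(\varphi\circ\Phi)\,dt\,d\mu.
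\end{equation}
By \eqref{eq:mom}, all terms are integrable, and the right-hand side is bounded by a constant times $\|\varphi\|_\infty$. Let $\alpha_i(\rw)=\E[\ra_i\mid\rw]$ and $\beta_i(\rw)=\E[\ra_i^2\mid\rw]$, and let $M$ be block diagonal with blocks
\[
\begin{pmatrix}1&\alpha_i\\ \alpha_i&\beta_i\end{pmatrix},\qquad i=1,\dots,q.
\]
Then $M\in L^1(\nu)$, and \eqref{eq:parts} gives \eqref{eq:div}. By Proposition~\ref{prp:pde}, $\nu$ is absolutely continuous on $\{\det M\ne0\}$. Moreover,
\[
\det M(\rw)=\prod_{i=1}^q\operatorname{Var}(\ra_i\mid\rw).
\]

\emph{Step 4: The determinant is positive over $\mathcal B'$.} Since $k_i\ge n_i$, we have $\rz=\pi(\rw)$ for a coordinate projection $\pi\colon\G\to\R^{q+n}$. For $z=(t,y)\in\mathcal B'$, every coordinate of $\Phi(t,\cdot)$ is $\mu_z$-a.s.\ constant. Hence $\rw=\E[\rw\mid\rz]$ a.s.\ on the event $\{\rz\in\mathcal B'\}$. This event belongs to both $\sigma(\rz)$ and $\sigma(\rw)$, and on it the two $\sigma$-algebras agree up to sets of probability zero. Consequently, a.s.\ on this event,
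\[
\operatorname{Var}(\ra_i\mid\rw)=\operatorname{Var}(\ra_i\mid\rz)>0\quad\text{for all }i,
\]
where positivity follows from $\kappa_i(\rz)=k_i$. If $\mathcal N$ is null, then so is $\pi^{-1}\mathcal N$. Step 3 now gives
\[
\Prob[\rz\in\mathcal B'\cap\mathcal N]\le\nu\big(\{\det M\ne0\}\cap\pi^{-1}\mathcal N\big)=0,
\]
which proves \eqref{eq:claim}.

\emph{Step 5: Fixing the parameter.} By \eqref{eq:claim}, the measure $\Prob[\rz\in\mathcal B\cap\cdot\,]$ has a Borel density $\theta(t,y)$. Write $\mathcal B_t=\{y:(t,y)\in\mathcal B\}$. For a.a.\ $t$, the identity
\[
\chi(t)\,\Prob[E_t(\rx)\in\mathcal B_t\cap D]=\int_D\theta(t,y)\,dy
\]
holds for all boxes $D\subset\R^n$ with rational corners, and hence for all Borel sets $D$. So for a.a.\ $t$ with $\chi(t)>0$, the distribution of $E_t(\rx)$ is absolutely continuous on $\mathcal B_t$. By \eqref{eq:dec} and Fubini's theorem, for a.a.\ such $t$ we also have $g(t,E_t(\rx))=\rx$ a.s.\ on $\{E_t(\rx)\notin\mathcal B_t\}$. The decoder $g(t,\cdot)$ therefore satisfies \eqref{eq:exact}. \hfill$\square$

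\section{Proof of Proposition \ref{prp:pde}}\label{sec:pde}

We follow the singular integral method of \cite{DR,DMMPR}, with an average over translations in place of a blow-up.

The formulas in Definition~\ref{dfn:jet} show that $\Leb$ is invariant under left and right translations of $\G$, and that $\delta_r$ has Jacobian $r^Q$, where $Q=\sum_i(1+k_i(k_i+1)/2)$. The fields $Z_j$ are left-invariant and divergence-free, and $Z_j(f\circ\delta_r)=r(Z_jf)\circ\delta_r$. Since $[\partial_{u_j},X]=\partial_{u_{j-1}}$ for $j\ge1$, they generate the Lie algebra. Thus $\G$ is a stratified group of homogeneous dimension $Q$.

Write $(f*\Gamma)(w)=\int f(v)\Gamma(v^{-1}w)\,dv$. We use two classical facts about stratified groups.
\begin{enumerate}
\item If $Q>2$, there is a function $\Gamma$, smooth away from the identity and homogeneous of degree $2-Q$, such that $f=(\sum_lZ_l^2f)*\Gamma$ for all $f\in C_c^\infty(\G)$ \cite[Sec.~2]{Folland}. If $Q=2$, then $\G=\R^2$, and the same identity holds with $\Gamma=(2\pi)^{-1}\log|\cdot|$.
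\item Convolution with a distribution that is smooth away from the identity and homogeneous of degree $-Q$ is bounded on $L^2$ and of weak type $(1,1)$; see \cite[Sec.~1]{Folland} and \cite[Ch.~I, \S5 and Ch.~XIII, \S5]{Stein}.
\end{enumerate}
Let $\widetilde Z_l$ be the right-invariant field that equals $Z_l$ at the identity, so that $(Z_lf)*\Gamma=f*\widetilde Z_l\Gamma$ for every distribution $\Gamma$. With $\Gamma$ as in the first fact, put $\Gamma_l=\widetilde Z_l\Gamma$. These kernels are homogeneous of degree $1-Q$, hence locally integrable, and the second fact applies to $\widetilde Z_j\Gamma_l$. There is therefore a constant $C_0$ such that, for all $f\in C_c^\infty(\G)$ and $s>0$,
\begin{gather}
f=\sum_l(Z_lf)*\Gamma_l,\label{eq:rep}\\
\Leb\{|(Z_jf)*\Gamma_l|>s\}\le C_0\|f\|_1/s.\label{eq:weak}
\end{gather}

We shall consider the system
\begin{equation}\label{eq:sys}
Z_lf=\tau_l+\sum_{j=1}^pZ_je_{lj},\qquad l=1,\dots,p.
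\end{equation}
Here $\|\tau\|$ and $\|e\|$ denote the sums of the $L^1$ norms of the components, or of their total variations if they are measures. Let $\mathcal O$ be the open Euclidean unit ball of $\G$.

\begin{lem}\label{lem:local}
For every $\eta>0$ there are $\omega>0$ and $C_\eta<\infty$ with the following property. If $f,\tau_l,e_{lj}\in C_c^\infty(\mathcal O)$ satisfy \eqref{eq:sys} and $\Leb\{f\ne0\}\le\omega$, then
\[
\Big|\int f\Big|\le\eta\|\tau\|+C_\eta\|e\|.
\]
\end{lem}

\begin{proof}
By \eqref{eq:rep}, $f=h+b$, where $h=\sum_l\tau_l*\Gamma_l$ and $b=\sum_{l,j}(Z_je_{lj})*\Gamma_l$. Fix $\psi\in C_c^\infty(\G)$ with $0\le\psi\le1$ and $\psi=1$ on $\mathcal O$, and let $\mathcal D=\operatorname{supp}\psi$. Then $\int f=\int\psi h+\int\psi b$.

The functions $\psi_l(v)=\int\psi(vw)\Gamma_l(w)\,dw$ are smooth. Hence, with a constant $C'$ that depends only on $\G$ and $\psi$,
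\[
\Big|\int\psi b\Big|=\Big|\sum_{l,j}\int_{\mathcal O}e_{lj}\,Z_j\psi_l\Big|\le C'\|e\|.
\]

Each $\Gamma_l$ is integrable on the bounded set $\mathcal O^{-1}\mathcal D$. Choose $\omega>0$ such that $|\Gamma_l|$ has integral at most $\eta$ over every subset of this set of measure at most $2\omega$, for all $l$. By Fubini's theorem and left invariance,
\[
\int_{\mathcal S}|h|\le\eta\|\tau\|\quad\text{whenever }\mathcal S\subseteq\mathcal D\text{ and }\Leb(\mathcal S)\le2\omega.
\]
Put $s=p^2C_0\|e\|/\omega$ and $\mathcal S=\mathcal D\cap(\{f\ne0\}\cup\{|b|>s\})$. By \eqref{eq:weak}, $\Leb(\mathcal S)\le2\omega$; if $e=0$, this holds because $b=0$. On $\mathcal D\setminus\mathcal S$ we have $|h|=|b|\le s$. Thus $|\int\psi h|\le\eta\|\tau\|+s\Leb(\mathcal D)$, and we can take $C_\eta=C'+p^2C_0\Leb(\mathcal D)/\omega$.
\end{proof}

\begin{lem}\label{lem:global}
There is a constant $C_1$, depending only on $\G$, with the following property. Let $\lambda$ be a finite positive measure carried by a compact null set $\mathcal K$. Suppose that \eqref{eq:sys} holds in the sense of distributions, with $f=\lambda$ and with compactly supported finite signed measures $\tau_l,e_{lj}$. Then $\lambda(\G)\le C_1\|e\|$.
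\end{lem}

\begin{proof}
Fix a probability density $\zeta\in C_c^\infty(\mathcal O)$. Put $L=\sum_l\|Z_l\zeta\|_1$ and $\eta=1/(2L)$, and take $\omega,C_\eta$ from Lemma~\ref{lem:local}. Let $r>0$.

Choose a probability density $\rho\in C_c^\infty(\G)$ supported so close to the identity that $\Leb((\operatorname{supp}\rho)\mathcal K)\le\omega r^Q$. This is possible because $\mathcal K$ is compact and null. For a measure $\sigma$, the function $(\rho*\sigma)(w)=\int\rho(wv^{-1})\,d\sigma(v)$ is an average of left translates of $\sigma$. This operation commutes with the $Z_j$ and does not increase total variation. Hence $f=\rho*\lambda$, $\tau'=\rho*\tau$, and $e'=\rho*e$ are smooth and satisfy \eqref{eq:sys}. Also $f\ge0$, $\int f=\lambda(\G)$, and $\Leb\{f\ne0\}\le\omega r^Q$.

For $v\in\G$, let $T_v(w)=v\,\delta_r(w)$ and define
\begin{align*}
f^v&=\zeta\,(f\circ T_v),\qquad e^v_{lj}=\zeta\,(e'_{lj}\circ T_v),\\
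\tau^v_l&=r\zeta\,(\tau'_l\circ T_v)+(Z_l\zeta)(f\circ T_v)-\sum_j(Z_j\zeta)(e'_{lj}\circ T_v).
\end{align*}
These functions lie in $C_c^\infty(\mathcal O)$ and satisfy \eqref{eq:sys}, and $\Leb\{f^v\ne0\}\le\omega$. Apply Lemma~\ref{lem:local} and integrate over $v\in\G$. By right invariance, $\int\phi(T_v(w))\,dv=\int\phi$ for every $w$ and every integrable $\phi$. We obtain
\[
\lambda(\G)\le\eta\big(r\|\tau\|+L\lambda(\G)+L\|e\|\big)+C_\eta\|e\|.
\]
Since $\eta L=1/2$, letting $r\to0$ gives the claim with $C_1=1+2C_\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:pde}]
By inner regularity, it suffices to show that $\nu(\mathcal K)=0$ for every compact null set $\mathcal K$ on which $M$ is invertible with bounded inverse. Let $\lambda$ be the restriction of $\nu$ to $\mathcal K$, and let $\varepsilon>0$. Smooth compactly supported functions are dense in $L^1(|M|\nu)$. So there is an $H\in C_c^\infty(\G;\R^{p\times p})$ such that the compactly supported matrix-valued measure
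\[
e=(\mathbf 1_{\mathcal K}M^{-1}-H)M\,\nu=\mathrm{Id}\,\lambda-HM\nu
\]
has $\|e\|\le\varepsilon$. For $\varphi\in C_c^\infty(\G)$,
\begin{align*}
\int Z_l\varphi\,d\lambda-\sum_j\int Z_j\varphi\,de_{lj}
&=\sum_{i,j}\int H_{li}M_{ij}\,Z_j\varphi\,d\nu\\
&=\sum_{i,j}\int M_{ij}\,Z_j(H_{li}\varphi)\,d\nu-\sum_{i,j}\int\varphi\,M_{ij}\,Z_jH_{li}\,d\nu.
\end{align*}
By \eqref{eq:div}, the last line is bounded by $\|\varphi\|_\infty$ times a constant that may depend on $H$. The Riesz representation theorem shows that $\tau_l=Z_l\lambda-\sum_jZ_je_{lj}$ is a finite signed measure, and its support is compact. Lemma~\ref{lem:global} gives $\nu(\mathcal K)\le C_1\varepsilon$. As $C_1$ does not depend on $\varepsilon$, we conclude that $\nu(\mathcal K)=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{WV} Y. Wu and S. Verd\'u, ``R\'enyi information dimension: Fundamental limits of almost lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~8, pp.~3721--3748, 2010.
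\bibitem{ABDKR} G. Alberti, H. B\"olcskei, C. De Lellis, G. Koliander, and E. Riegler, ``Lossless linear analog compression,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016, arXiv:1605.00912.
\bibitem{ABDKR2} G. Alberti, H. B\"olcskei, C. De Lellis, G. Koliander, and E. Riegler, ``Lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~11, pp.~7480--7513, 2019.
\bibitem{BGS} K. Bara\'nski, Y. Gutman, and A. \'Spiewak, ``A probabilistic Takens theorem,'' \emph{Nonlinearity}, vol.~33, no.~9, pp.~4940--4966, 2020.
\bibitem{BGS2} K. Bara\'nski, Y. Gutman, and A. \'Spiewak, ``Regularity of almost-surely injective projections in Euclidean spaces,'' \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, vol.~27, no.~2, pp.~1109--1144, 2026.
\bibitem{Tasso} E. Tasso, ``Besicovitch--Federer projection theorem for measures,'' preprint, arXiv:2511.12636.
\bibitem{HJJL} R. Hovila, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, and F. Ledrappier, ``Besicovitch--Federer projection theorem and geodesic flows on Riemann surfaces,'' \emph{Geom. Dedicata}, vol.~161, pp.~51--61, 2012.
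\bibitem{GGW} S. Gan, S. Guo, and H. Wang, ``A restricted projection problem for fractal sets in $\R^n$,'' \emph{Camb. J. Math.}, vol.~12, 2024.
\bibitem{DR} G. De Philippis and F. Rindler, ``On the structure of $\mathscr A$-free measures and applications,'' \emph{Ann. of Math.}, vol.~184, no.~3, pp.~1017--1039, 2016.
\bibitem{DMMPR} G. De Philippis, A. Marchese, A. Merlo, A. Pinamonti, and F. Rindler, ``On the converse of Pansu's theorem,'' \emph{Arch. Ration. Mech. Anal.}, vol.~249, 2025.
\bibitem{Warhurst} B. Warhurst, ``Jet spaces as nonrigid Carnot groups,'' \emph{J. Lie Theory}, vol.~15, pp.~341--356, 2005.
\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem{Folland} G. B. Folland, ``Subelliptic estimates and function spaces on nilpotent Lie groups,'' \emph{Ark. Mat.}, vol.~13, pp.~161--207, 1975.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton Univ. Press, 1993.
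\end{thebibliography}
\end{document}
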